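\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\e{{\mathrm{e}}}
\def\p{\partial}
\def\dif{{\mathrm{d}}}
\def\mD{{\mathbb D}}
\def\mE{{\mathbb E}}
\def\mP{{\mathbb P}}
\def\mR{{\mathbb R}}
\def\dtv{d_{\mathrm{TV}}}
\def\geq{\geqslant}
\def\leq{\leqslant}

\begin{document}

\title[Strong Feller property for degenerate SDEs with jumps]{An elementary proof of the strong Feller property for degenerate SDEs with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong, Peng, Song and Zhang showed that, under H\"ormander's condition and a Lyapunov condition, the law of an SDE with additive subordinate Brownian noise is continuous in the initial point in total variation. We give a short, self-contained proof of their theorem without Malliavin calculus or It\^o's formula. The Lie brackets come from a first order Taylor expansion and the signs of the small increments of the noise. The continuity comes from a change of variables in finitely many jumps.
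\end{abstract}

\maketitle

\section{Introduction}

For $\mR^d$-valued random variables $X$ and $Y$, let
$$
\dtv(X,Y):=\sup_{\|f\|_\infty\leq 1}|\mE f(X)-\mE f(Y)|,
$$
where $f$ runs over Borel functions. A Markov process $X_t(x)$ has the strong Feller property as soon as $x\mapsto X_t(x)$ is continuous for $\dtv$ for each $t>0$. For degenerate SDEs such continuity is usually obtained from the Malliavin calculus. For the equation studied here, the following finite dimensional criterion is enough.

\begin{theorem}\label{Th1}
Let $F:\mR^d\times\mR^N\to\mR^d$ be a Borel map, and let $\eta$ be an $\mR^N$-valued random variable with a continuous density $\rho$. Fix $x\in\mR^d$. Let $U$ be the open set of all $u\in\mR^N$ such that $F$ is $C^1$ near $(x,u)$ and $\p_uF(x,u)$ has rank $d$. Then
$$
\limsup_{y\to x}\dtv\big(F(y,\eta),F(x,\eta)\big)\leq 2\,\mP(\eta\notin U).
$$
\end{theorem}

\begin{remark}
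This criterion is not new. It is the easy $C^1$ case of results of Davydov \cite{Da} and Aleksandrova, Bogachev and Pilipenko \cite{ABP}. Its short proof is included in Section 2.
\end{remark}

We now describe the equation. Let $W$ be a standard Brownian motion in $\mR^m$. Let $S=(S^1,\dots,S^m)$ be a L\'evy process independent of $W$, each of whose components is nondecreasing and is the sum of its jumps. The components of $S$ may depend on one another. We assume that
\begin{align}\label{ER}
\mP\big(S^k_t>0\text{ for all }t>0\text{ and }k=1,\dots,m\big)=1.
\end{align}
Write $W_{S_t}:=(W^1_{S^1_t},\dots,W^m_{S^m_t})$ and consider
\begin{align}\label{SDE}
\dif X_t=b(X_t)\dif t+A\,\dif W_{S_t},\qquad X_0=x,
\end{align}
where $b\in C^\infty(\mR^d;\mR^d)$ and $A$ is a constant $d\times m$ matrix with columns $a_1,\dots,a_m$. No growth bound is imposed on $b$. Instead, we suppose that there are a smooth $H:\mR^d\to[0,\infty)$ with $\lim_{|x|\to\infty}H(x)=\infty$ and constants $\kappa_1,\kappa_3\geq0$ such that
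\begin{align}\label{Ly}
b\cdot\nabla H\leq\kappa_1H,\qquad a_k\cdot(\nabla^2H)\,a_k\leq\kappa_3,\quad k=1,\dots,m.
\end{align}
With $(\nabla b)_{ij}:=\p_jb^i$, define the matrices
$$
B_0:=-I,\qquad B_{n+1}:=(b\cdot\nabla)B_n-(\nabla b)B_n,
$$
so that $B_1=\nabla b$. H\"ormander's condition at $x$ is that, for some $n=n(x)$,
\begin{align}\label{Ho}
\mathrm{Rank}[A,B_1(x)A,\dots,B_n(x)A]=d.
\end{align}

Our purpose is to give a simple proof of the following statement, which contains the main result of Dong, Peng, Song and Zhang \cite[Theorem 1.3]{DPSZ}.

\begin{theorem}\label{Th2}
Under \eqref{ER} and \eqref{Ly}, SDE \eqref{SDE} has a unique global solution $X_t(x)$ for each $x\in\mR^d$. If \eqref{Ho} holds at $x$, then for every $t>0$,
$$
\lim_{y\to x}\dtv\big(X_t(y),X_t(x)\big)=0.
$$
In particular, if \eqref{Ho} holds at every point, then $x\mapsto\mE f(X_t(x))$ is continuous for every $t>0$ and every bounded Borel function $f$.
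\end{theorem}

\begin{remark}
In \cite{DPSZ} it is also assumed that $|a_k\cdot\nabla H|^2\leq\kappa_2H$. We do not need this. Apart from calculus and measure theory, we use only Gronwall's inequality, the inverse function theorem in Banach spaces, Doob's maximal inequalities and Blumenthal's zero-one law.
\end{remark}

The earlier work closest to this note, and what we take from it, is as follows.
\begin{itemize}
\item The proof in \cite{DPSZ} first establishes a criterion for Wiener functionals, using integration by parts, Rellich--Kondrachov compactness and Meyer's inequalities. It applies the criterion to a truncated equation. The invertibility of the Malliavin matrix is quoted from Zhang \cite{Zh1}, where it rests on It\^o's formula with jumps. The truncation is removed by an exponential moment bound from \cite{Zh2}. None of these results is used here. We do keep the conditioning on $S$, which goes back to Kusuoka \cite{Kus}, and the classical induction over brackets, as in \cite{Zh1}.
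\item Song and Zhang \cite{SZ} proved the strong Feller property for other additive L\'evy noises by Bismut's calculus. They require a L\'evy measure with a regular density and a drift with bounded derivatives.
\item Conditioning on all but finitely many coordinates of the noise is Davydov's stratification method \cite{DLS}. Kulik \cite{Ku} applied it to jump times to obtain convergence in variation for SDEs. Nersesyan and Raqu\'epas \cite{NR} vary finitely many jump sizes of a compound Poisson noise.
\item Replacing the Doob--Meyer decomposition by the small time behaviour of the driving path is an idea from rough path theory; see Cass and Friz \cite{CF}, Hairer and Pillai \cite{HP}, and especially Friz and Shekhar \cite{FS}, who also work on a dense set of times. The roughness conditions of \cite{HP,FS} require large increments. The argument of Lemma \ref{Le3} uses their signs instead, so it applies equally to noises of finite and of infinite variation. We have not seen this argument elsewhere.
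\end{itemize}

\section{Proof of Theorem \ref{Th1}}

For an open set $Q\subset\mR^N$, put
$$
\Delta_Q(y):=\sup_{\|f\|_\infty\leq1}\big|\mE\big[\big(f(F(y,\eta))-f(F(x,\eta))\big)1_{\{\eta\in Q\}}\big]\big|\leq 2\,\mP(\eta\in Q).
$$

\noindent(1) We show that each $u_0\in U$ lies in an open ball $E$ such that $\lim_{y\to x}\Delta_Q(y)=0$ for every open $Q\subset E$.

Choose a linear map $\pi:\mR^N\to\mR^{N-d}$ so that $G_y(u):=(F(y,u),\pi u)$ satisfies $\det\nabla G_x(u_0)\neq0$. By the inverse function theorem, $(y,u)\mapsto(y,G_y(u))$ is a $C^1$-diffeomorphism on a product $E'\times E$ of open balls around $x$ and $u_0$. Let $\Gamma$ be the image of $E'\times Q$, which is open. For $y\in E'$, the measure $\mP(G_y(\eta)\in\cdot\,,\ \eta\in Q)$ has the density
$$
p_y(z):=\rho(G_y^{-1}(z))\,|\det\nabla G_y^{-1}(z)|\ \text{ if }(y,z)\in\Gamma,\qquad p_y(z):=0\ \text{ otherwise}.
$$
This function is nonnegative, and it is continuous in $(y,z)$ on $\Gamma$. Hence $(p_x(z)-p_y(z))^+\to0$ as $y\to x$, for every $z$. Since all the $p_y$ have the same integral $\mP(\eta\in Q)$, dominated convergence gives
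$$
\Delta_Q(y)\leq\int|p_x-p_y|\,\dif z=2\int(p_x-p_y)^+\dif z\to0.
$$

\noindent(2) Cover $U$ by countably many such balls $E_j$, and let $Q_j:=E_j\setminus\bigcup_{i<j}\overline{E_i}$. These sets are open and disjoint, and they cover $U$ up to a Lebesgue null set. Therefore
$$
\dtv\big(F(y,\eta),F(x,\eta)\big)\leq\sum_j\Delta_{Q_j}(y)+2\,\mP(\eta\notin U).
$$
By step (1) and dominated convergence, the sum tends to $0$ as $y\to x$. \qed

\section{Proof of Theorem \ref{Th2}}

Fix $t>0$. We first record the deterministic facts that we need. Let $\mD$ be the Banach space of c\`adl\`ag paths $[0,t]\to\mR^d$ with the supremum norm, and define $\Psi:\mD\to\mD$ by
$$
\Psi(X)_s:=X_s-\int_0^sb(X_r)\dif r.
$$
By Gronwall's inequality,
\begin{align}\label{Gr}
\|X-Y\|_\infty\leq C_R\|\Psi(X)-\Psi(Y)\|_\infty\quad\text{whenever }\|X\|_\infty,\|Y\|_\infty\leq R.
\end{align}

\begin{lemma}\label{Le1}
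The set $O:=\Psi(\mD)$ is open, and $\Psi$ has a $C^1$ inverse $\Phi:O\to\mD$. For $X=\Phi(z)$, let $K$ be the invertible matrix solution of
\begin{align}\label{K}
K_s=I-\int_0^sK_r\nabla b(X_r)\dif r.
\end{align}
Then, for $a\in\mR^d$ and $r\in(0,t]$, the derivative of $\Phi(\cdot)_t$ at $z$ in the direction $a1_{[r,t]}$ is $K_t^{-1}K_ra$.
\end{lemma}

\begin{proof}
The map $\Psi$ is $C^1$, and it is injective by \eqref{Gr}. Its derivative $Y\mapsto Y-\int_0^\cdot\nabla b(X_s)Y_s\dif s$ is invertible, because linear Volterra equations are uniquely solvable. So the inverse function theorem applies. The preimage $Y$ of $a1_{[r,t]}$ under this derivative satisfies $Y_r=a$ and $\dot Y_s=\nabla b(X_s)Y_s$ a.e.\ on $[r,t]$. Thus $K_sY_s$ is constant on $[r,t]$.
\end{proof}

By \eqref{ER} and stationarity of increments, almost surely $S^k_q>S^k_p$ for all $k$ and all rationals $q>p\geq0$. So for almost every path $\ell$ of $S$, each $\ell^k$ is strictly increasing and is the sum of its jumps, and its jump times are therefore dense. We fix such an $\ell$. Until the last step of the proof, $\mP$ and $\mE$ refer to $W$ alone.

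Let $L_s:=W_{\ell_s}$ and $Z:=AL$. Then \eqref{SDE} with initial point $y$ reads $\Psi(X)=y+Z$. List the pairs $(r,k)$ with $0<r\leq t$ and $\ell^k_r>\ell^k_{r-}$ as $(r_i,k_i)_{i\geq1}$, and put
$$
\sigma_i^2:=\ell^{k_i}_{r_i}-\ell^{k_i}_{r_i-},\qquad \eta_i:=L^{k_i}_{r_i}-L^{k_i}_{r_i-},\qquad g_i:=a_{k_i}1_{[r_i,t]},\qquad Z^N:=\sum_{i\leq N}\eta_ig_i.
$$
The $\eta_i$ are independent $\mathcal N(0,\sigma_i^2)$ variables, and $\sum_i\sigma_i^2=\sum_k\ell^k_t<\infty$. The process $Z-Z^N$ is built from the increments of $W$ outside those defining $\eta_1,\dots,\eta_N$. It is therefore a martingale independent of $(\eta_1,\dots,\eta_N)$, and Doob's inequality gives
\begin{align}\label{Ap}
\mE\|Z-Z^N\|_\infty^2\leq4\|A\|^2\sum_{i>N}\sigma_i^2\to0.
\end{align}

The next lemma excludes explosion. It is the only place where \eqref{Ly} is used.

\begin{lemma}\label{Le2}
For each $y\in\mR^d$, we have $y+Z\in O$ almost surely.
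\end{lemma}

\begin{proof}
By \eqref{Ly}, the flow $\phi_s$ of $b$ exists for all $s\geq0$, and $H\circ\phi_s\leq\e^{\kappa_1s}H$. Hence $X^N:=\Phi(y+Z^N)$ exists: it follows the flow between finitely many jumps. For a given $N$, relabel these jumps so that $0=:r_0<r_1\leq\dots\leq r_N$, and set
$$
y_0:=y,\qquad y_j:=\phi_{r_j-r_{j-1}}(y_{j-1})+\eta_ja_{k_j}.
$$
Taylor's formula and \eqref{Ly} give $\mE H(v+\eta_ja_{k_j})\leq H(v)+\kappa_3\sigma_j^2/2$ for every $v\in\mR^d$. Consequently,
$$
M_j:=\e^{-\kappa_1r_j}H(y_j)+\frac{\kappa_3}{2}\sum_{j<i\leq N}\sigma_i^2,\qquad 0\leq j\leq N,
$$
is a nonnegative supermartingale. Since $\sup_{s\leq t}H(X^N_s)\leq\e^{\kappa_1t}\max_jM_j$, the maximal inequality yields
$$
\mP\Big(\sup_{s\leq t}H(X^N_s)>R\Big)\leq\frac{\e^{\kappa_1t}}{R}\Big(H(y)+\frac{\kappa_3}{2}\sum_k\ell^k_t\Big)\qquad\text{for all }N\text{ and }R>0.
$$

By \eqref{Ap}, $Z^N\to Z$ in $\mD$ almost surely along a deterministic subsequence. By the last estimate and Fatou's lemma, the event that $\|X^N\|_\infty\to\infty$ along this subsequence is null. So almost surely some further subsequence of $X^N$ is bounded. It is Cauchy by \eqref{Gr}, and its limit $X$ satisfies $\Psi(X)=y+Z$.
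\end{proof}

Thus $X^\ell(y):=\Phi(y+Z)$ is the unique solution on $[0,t]$. As $t$ is arbitrary, this proves the first assertion of the theorem. Now let $x$ satisfy \eqref{Ho}, write $X:=X^\ell(x)$, and define $K$ by \eqref{K}. The following lemma is the main step.

\begin{lemma}\label{Le3}
Almost surely, the vectors $K_{r_i}a_{k_i}$, $i\geq1$, span $\mR^d$.
\end{lemma}

\begin{proof}
(1) A nondecreasing function that is the sum of its jumps has derivative zero almost everywhere. So there is a countable dense set $T\subset(0,t)$ on which $\ell$ has derivative zero. Fix $s\in T$. Since $\mE|L_{s+h}-L_s|^2=\sum_k(\ell^k_{s+h}-\ell^k_s)=o(h)$, we can choose deterministic $h_n\downarrow0$ such that the increments $\delta_n:=L_{s+h_n}-L_s$ satisfy $\sum_n\mE|\delta_n|^2/h_n<\infty$. Then almost surely
\begin{align}\label{Sm}
|\delta_n|^2=o(h_n).
\end{align}

The coordinates of $\delta_n$ are independent centred Gaussians. So $\delta_n$ lies in any given closed orthant of $\mR^m$ with probability $2^{-m}$, and the event that this happens for infinitely many $n$ has probability at least $2^{-m}$. This event belongs to the germ $\sigma$-field at $u=0$ of the Brownian motion $(W^k_{\ell^k_s+u}-W^k_{\ell^k_s})_{k\leq m}$. By Blumenthal's zero-one law, it has probability one. Hence almost surely $\delta_n$ visits every orthant infinitely often, and then
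\begin{align}\label{Si}
\liminf_{n\to\infty}\frac{c\,\delta_n}{h_n}\leq0\leq\limsup_{n\to\infty}\frac{c\,\delta_n}{h_n}\qquad\text{for all row vectors }c\in\mR^m.
\end{align}
The exceptional set does not depend on $c$. We fix a path for which $X$ exists and \eqref{Sm}, \eqref{Si} hold at every $s\in T$. The rest of the argument is deterministic.

\medskip
\noindent(2) For a smooth vector field $V$, write $[b,V]:=(\nabla V)b-(\nabla b)V$. We claim that for every row vector $\xi\in\mR^d$,
\begin{align}\label{Br}
\xi K_sV(X_s)=0\ \text{ on }[0,t)\quad\Longrightarrow\quad\xi K_s[b,V](X_s)=0\ \text{ on }[0,t).
\end{align}
Let $s\in T$. Since $X$ is right continuous,
$$
X_{s+h_n}=X_s+h_nb(X_s)+A\delta_n+o(h_n),\qquad K_{s+h_n}=K_s-h_nK_s\nabla b(X_s)+o(h_n).
$$
By \eqref{Sm}, the quadratic remainder in Taylor's formula for $V$ is $o(h_n)$. Hence
$$
0=\xi K_{s+h_n}V(X_{s+h_n})-\xi K_sV(X_s)=h_n\,\xi K_s[b,V](X_s)+c\,\delta_n+o(h_n),
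$$
where $c:=\xi K_s\nabla V(X_s)A$. Thus $c\,\delta_n/h_n$ converges to $-\xi K_s[b,V](X_s)$, and \eqref{Si} forces this limit to be zero. Right continuity extends the conclusion from $T$ to $[0,t)$, which proves \eqref{Br}.

\medskip
\noindent(3) Suppose that $\xi K_{r_i}a_{k_i}=0$ for all $i$. Since $K$ is continuous and the jump times of each $\ell^k$ are dense, $\xi K_sA=0$ on $[0,t)$. We have $B_0a_k=-a_k$ and $B_{n+1}a_k=[b,B_na_k]$. So \eqref{Br} gives, by induction, $\xi K_sB_n(X_s)A=0$ on $[0,t)$ for all $n\geq0$. At $s=0$ this says that $\xi B_n(x)A=0$ for all $n\geq 0$, and \eqref{Ho} implies $\xi=0$.
\end{proof}

We can now finish the proof. Set $\Phi:=0$ outside $O$. For fixed $N$ and $\zeta\in\mD$, define
$$
F_\zeta(y,u):=\Phi\Big(y+\sum_{i\leq N}u_ig_i+\zeta\Big)_t,\qquad (y,u)\in\mR^d\times\mR^N.
$$
With $\eta:=(\eta_1,\dots,\eta_N)$ and $\zeta:=Z-Z^N$, we have $X^\ell_t(y)=F_\zeta(y,\eta)$. Here $\eta$ is a nondegenerate Gaussian vector independent of $\zeta$. By Lemmas \ref{Le1} and \ref{Le2}, almost surely $F_\zeta$ is $C^1$ near $(x,\eta)$, and the columns of $\p_uF_\zeta(x,\eta)$ are $K_t^{-1}K_{r_i}a_{k_i}$, $i\leq N$.

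Apply Theorem \ref{Th1} conditionally on $\zeta$, and then use Fatou's lemma along any sequence $y\to x$. (The conditional distances are bounded by $2$. They are measurable because the supremum defining $\dtv$ can be restricted to a fixed countable family of continuous functions.) We obtain
$$
\limsup_{y\to x}\dtv\big(X^\ell_t(y),X^\ell_t(x)\big)\leq2\,\mP\big(K_{r_1}a_{k_1},\dots,K_{r_N}a_{k_N}\text{ do not span }\mR^d\big).
$$
By Lemma \ref{Le3}, the right hand side tends to $0$ as $N\to\infty$, so the left hand side is $0$. Finally, let $\mu_S$ be the law of $S$. Since $S$ and $W$ are independent, dominated convergence gives
$$
\dtv\big(X_t(y),X_t(x)\big)\leq\int\dtv\big(X^\ell_t(y),X^\ell_t(x)\big)\,\mu_S(\dif\ell)\to0\qquad\text{as }y\to x.
$$
This proves Theorem \ref{Th2}. \qed

\end{document}
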